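\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\refl}{Ref}
\DeclareMathOperator{\Gau}{Gau}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ainv}{\mathbf{a}}
\newcommand{\jind}{\mathbf{j}}
\newcommand{\eu}{\mathbf{eu}}

\title[Constructible and Calogero--Moser cellular characters]
{On constructible characters and Calogero--Moser cellular characters in type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jacon and Lacabanne: each constructible
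character of the Weyl group of type $B$ is a sum of Calogero--Moser cellular
characters. The proof follows Lusztig's recursive definition, and rests on three
specializations of the characteristic polynomial of a Gaudin operator. It uses
neither Fock spaces nor the classification of constructible characters, and it
needs no case distinction on the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Kazhdan--Lusztig theory \cite{KL,Lu} divides a finite Coxeter group, equipped
with a weight function, into left cells, each of which carries a character of
the group. These characters are hard to compute from their definition. A more
accessible substitute is given by Lusztig's constructible characters, which are
produced from the trivial group by two operations: truncated induction and
multiplication by the sign. For Weyl groups at equal parameters they are exactly
the characters of the left cells, and the same is expected in general.

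Another set of characters comes from rational Cherednik algebras at $t=0$.
Bonnaf\'e and Rouquier \cite{BR} attach Calogero--Moser cellular characters to
any complex reflection group, and they conjecture that for a Coxeter group these
are the characters of the left cells. One therefore expects constructible
characters and Calogero--Moser cellular characters to agree. In type $B$, Jacon
and Lacabanne have taken an important step in this direction
\cite[Theorem 1.1]{JL}. The purpose of this paper is to give a simpler proof of
their result, in the following form.

\begin{thm}\label{thm:main}
Let $W$ be the Weyl group of type $B_n$, and let $a>0$ and $b\geq 0$ be
integers. Let $\varphi$ be the weight function equal to $a$ on the conjugates of
the transpositions and to $b$ on the sign changes. Then every constructible
character of $W$ for $\varphi$ is a sum of Calogero--Moser cellular characters
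for the parameter $c=-\varphi/2$.
\end{thm}

The statement of \cite{JL} is the case $a=1$ and $b=r$, that is $c_0=-1/2$ and
$c_1=-r/2$. The proof given there starts from the theorem of Leclerc and Miyachi
\cite{LM}, which matches Lusztig's explicit list of constructible characters
with the canonical basis of a level $2$ module over
$U_q(\mathfrak{sl}_\infty)$. The divided powers in the canonical basis vectors
are removed by means of the quantum Serre relations. The resulting vectors are
identified with characters attached to Jucys--Murphy elements, and these are
sums of cellular characters by \cite[Theorem 1.10]{La}. For $r=0$ some
characters escape this argument, and they are handled through the description of
Calogero--Moser families \cite{Ma}. The approach by canonical bases is pursued in
higher level in \cite{JL26}.

We use none of these results, and we never compute a constructible character.
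Instead, we check that Lusztig's two operations preserve sums of cellular
characters. Everything is read from the characteristic polynomial of the operator
\[
  \sum_{s\in\refl(W)}\varphi(s)\,\frac{\alpha_s(y)}{\alpha_s(x)}\,s .
\]
Changing $y$ into $-y$ takes care of the sign, and sending one coordinate of $x$
to infinity takes care of induction. This limit and the substitution $y=x$ show
together that the $\ainv$-invariant is constant on the constituents of a
cellular character, so that truncation keeps or discards each cellular summand
as a whole. Besides the definitions, we only quote three classical facts: the
branching rule, the value of a central character on the class of transpositions,
and the formula for the $\ainv$-invariant in type $B$.

The ingredients have well-known sources. Checking stability under the two
operations is the way in which Lusztig compares constructible characters with
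left cells \cite[Chapter 22]{Lu}. The description of cellular characters by
Gaudin algebras is due to Bonnaf\'e and Rouquier \cite{BR}, and we claim no
originality for the formal properties in Proposition~\ref{prop:three}, which
belong to their theory. Characteristic polynomials of Gaudin operators are used
by Bonnaf\'e and Thiel to compute cellular characters \cite{BT}. Our limit is a
one-step version of the degenerations of Gaudin operators to Jucys--Murphy
elements found in \cite{CFR,BGW,La}. Finally, Lemma~\ref{lem:AB} is a weak form
of the known description of Calogero--Moser families \cite{Ma}, for which we give
a direct proof. Our contribution is the observation that these elementary
properties already imply Theorem~\ref{thm:main}.

\medskip

The paper has two further sections. Section~\ref{sec:gaudin}, which is valid for
any finite Coxeter group, introduces the characteristic polynomials and their
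specializations. In Section~\ref{sec:typeB} we turn to type $B$, study the
$\ainv$-invariant and prove Theorem~\ref{thm:main}.

\section{Gaudin operators and their characteristic polynomials}
\label{sec:gaudin}

After recalling what Calogero--Moser cellular characters are, we express them
through factorizations of polynomials. We then see how these factorizations
behave when the variables are specialized.

\subsection{Set-up}

Let $(W,S)$ be a finite Coxeter system, with complexified reflection
representation $V$, set of reflections $\refl(W)$ and sign character
$\varepsilon$. We fix a function $\varphi\colon\refl(W)\to\mathbb{Z}_{\geq 0}$
which is constant on conjugacy classes, and we put $c=-\varphi/2$. For
$I\subset S$, the subgroup generated by $I$ is denoted by $W_I$. If $\chi$ is a
character of $W_I$, then $V_\chi$ is a complex representation affording it.

Let $\alpha_s\in V^*$ be the positive root of $s\in\refl(W)$. We take the simple
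roots $x_u=\alpha_u$, for $u\in S$, as coordinates on $V$, and we write
\[
  \alpha_s=\alpha_s(x)=\sum_{u\in S}n_{s,u}\,x_u .
\]
Recall that $s\in W_I$ if and only if $n_{s,u}=0$ for all $u\notin I$. Let
$(y_u)_{u\in S}$ be a second family of indeterminates, let
$\alpha_s(y)=\sum_u n_{s,u}y_u$, and consider the fields
\[
  K=\C(V)=\C(x_u\mid u\in S)\qquad\text{and}\qquad F=K(y_u\mid u\in S).
\]

\subsection{Cellular characters and spectral characters}

Following \cite{BR}, the Gaudin algebra $\Gau_c(W)$ is the $K$-subalgebra of
$K[W]$ generated by the elements
\[
  \mathcal{D}_v=\sum_{s\in\refl(W)}c_s\det(s)\,
  \frac{\langle v,\alpha_s\rangle}{\alpha_s}\,s\qquad(v\in V).
\]
The Calogero--Moser cellular characters are the characters
\[
  \gamma_L^{\mathrm{CM}}=\sum_{\chi\in\Irr(W)}[K\otimes_\C V_\chi:L]\,\chi,
\]
where $L$ is a simple $\Gau_c(W)$-module and the bracket is a multiplicity in a
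composition series over $\Gau_c(W)$. This is the definition used in \cite{JL}.

For $J\subset S$ and $\chi$ any character of $W_J$, we set
\[
  D_J=\sum_{s\in\refl(W_J)}\varphi(s)\,\frac{\alpha_s(y)}{\alpha_s(x)}\,s\in F[W_J],
  \qquad
  P_\chi=\det(T-D_J\mid F\otimes_\C V_\chi)\in F[T].
\]
Given a monic irreducible polynomial $p\in F[T]$, let $m_p(\chi)$ be its
multiplicity in $P_\chi$. Since $P_{\chi+\psi}=P_\chi P_\psi$, the function
$m_p$ is additive.

\begin{defn}
The \emph{spectral characters} of $W_J$ are the non-zero characters among the
\[
  \gamma_{J,p}=\sum_{\chi\in\Irr(W_J)}m_p(\chi)\,\chi .
\]
Two characters $\chi,\psi\in\Irr(W_J)$ are \emph{linked} if they occur in a same
spectral character, in other words if $P_\chi$ and $P_\psi$ have a common
irreducible factor.
\end{defn}

Only finitely many $\gamma_{J,p}$ are non-zero. By additivity,
$\langle\gamma_{J,p},\chi\rangle=m_p(\chi)$ for every character $\chi$ of $W_J$.

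\begin{lem}\label{lem:CM}
Every spectral character of $W$ is a sum of Calogero--Moser cellular characters.
\end{lem}

\begin{proof}
Let $(e_u)_{u\in S}$ be the basis of $V$ dual to $(x_u)_{u\in S}$. As
$c_s\det(s)=\varphi(s)/2$, we have $D_S=2\sum_u y_u\mathcal{D}_{e_u}$. Thus
$D_S$ acts on $F\otimes_K L$ for every simple $\Gau_c(W)$-module $L$, with a
characteristic polynomial that we denote by $P_L$. A composition series of
$K\otimes_\C V_\chi$ puts $D_S$ in block triangular form, so that
$P_\chi=\prod_L P_L^{[K\otimes V_\chi:L]}$. Hence
$\gamma_{S,p}=\sum_L m_L\gamma_L^{\mathrm{CM}}$, where $m_L$ is the multiplicity
of $p$ in $P_L$.
\end{proof}

\begin{rem}
The spectral characters of $W$ are in fact exactly the cellular characters,
although we will not need this. Indeed $\Gau_c(W)$ is commutative \cite{BR}, so
over an algebraic closure of $K$ the module $L$ splits into pairwise
non-isomorphic Galois conjugate lines. Therefore $P_L$ is irreducible and
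determines $L$.
\end{rem}

\subsection{Three specializations}

The Euler element $\eu_J=\sum_{s\in\refl(W_J)}\varphi(s)s$ is central in
$\C[W_J]$. For $\chi\in\Irr(W_J)$, we denote by $\omega(\chi)$ the scalar by
which it acts on $V_\chi$.

\begin{prop}\label{prop:three}
Let $I\subset J\subset S$.
\begin{enumerate}
\item[(a)] If $\gamma$ is a spectral character of $W_J$, then so is
  $\varepsilon\gamma$.
\item[(b)] If $\chi,\psi\in\Irr(W_J)$ are linked, then
  $\omega(\chi)=\omega(\psi)$.
\item[(c)] If $\gamma$ is a spectral character of $W_I$, then
  $\Ind_{W_I}^{W_J}\gamma$ is a sum of spectral characters of $W_J$.
\item[(d)] If $\chi,\psi\in\Irr(W_J)$ are linked, then some irreducible
  constituent of $\Res^{W_J}_{W_I}\chi$ is linked to some irreducible
  constituent of $\Res^{W_J}_{W_I}\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R\subset F$ be a $\C$-subalgebra which is a unique factorization domain
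with field of fractions $F$, and which contains the coefficients of $D_J$. Let
$\pi\colon R\to F$ be a morphism of $\C$-algebras, which we apply coefficientwise.
For any character $\chi$ of $W_J$, the monic polynomial $P_\chi$ lies in $R[T]$,
and by Gauss's lemma so do its monic irreducible factors $p$. Consequently
\begin{equation}\label{eq:spec}
  \det\bigl(T-\pi(D_J)\mid F\otimes_\C V_\chi\bigr)=\prod_p\pi(p)^{m_p(\chi)},
\end{equation}
where each $\pi(p)$ is monic of positive degree. We make three choices of $R$
and $\pi$.

(a) Take $R=F$, and let $\pi$ be the $K$-automorphism sending each $y_u$ to
$-y_u$. Then $\pi(D_J)=-D_J$, so the left-hand side of \eqref{eq:spec} is
$P_{\varepsilon\chi}$. Since $\pi$ permutes the monic irreducible polynomials,
we obtain $\varepsilon\gamma_{J,p}=\gamma_{J,\pi(p)}$.

(b) Take $R=K[y_u\mid u\in S]$, and let $\pi$ be the morphism of $K$-algebras
sending each $y_u$ to $x_u$. Then $\pi(D_J)=\eu_J$. If $p$ divides $P_\chi$ and
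$P_\psi$, then $\pi(p)$ divides both $(T-\omega(\chi))^{\chi(1)}$ and
$(T-\omega(\psi))^{\psi(1)}$, whence $\omega(\chi)=\omega(\psi)$.

(c) and (d) By transitivity of induction and restriction, we may assume that
$I=J\setminus\{u\}$ with $u\in J$. Take for $R$ the discrete valuation ring of
rational functions which are regular at $x_u=\infty$, and for $\pi$ the
evaluation at $x_u=\infty$. Let $s\in\refl(W_J)$. The fraction
$\alpha_s(y)/\alpha_s(x)$ does not involve $x_u$ if $s\in W_I$, and it vanishes
at $x_u=\infty$ otherwise. Thus $\pi(D_J)=D_I$, and \eqref{eq:spec} reads
\begin{equation}\label{eq:res}
  P_{\Res\chi}=\prod_p\pi(p)^{m_p(\chi)}.
\end{equation}
Let $p'\in F[T]$ be monic and irreducible. For each $p$ with
$\gamma_{J,p}\neq0$, let $d_p$ be the multiplicity of $p'$ in $\pi(p)$. By
Frobenius reciprocity and \eqref{eq:res},
\[
  \langle\Ind\gamma_{I,p'},\chi\rangle=m_{p'}(\Res\chi)
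  =\sum_p d_p\,m_p(\chi)
\]
for all $\chi\in\Irr(W_J)$. Hence $\Ind\gamma_{I,p'}=\sum_p d_p\gamma_{J,p}$,
which is (c).

Finally, if $p$ divides $P_\chi$ and $P_\psi$, choose an irreducible factor $p'$
of $\pi(p)$. By \eqref{eq:res} it divides $P_{\Res\chi}$ and $P_{\Res\psi}$. It
therefore divides $P_{\chi'}$ and $P_{\psi'}$ for some irreducible constituents
$\chi'$ of $\Res\chi$ and $\psi'$ of $\Res\psi$, which is (d).
\end{proof}

\section{Constructible characters in type $B$}
\label{sec:typeB}

From now on, $W$ is the group of signed permutations of $\{1,\ldots,n\}$. We
denote by $t_i$ the sign change at $i$ and we take
$S=\{t_1,s_1,\ldots,s_{n-1}\}$, where $s_i=(i,i+1)$. The weights are
$\varphi(t_1)=b\geq 0$ and $\varphi(s_i)=a>0$. We show that linked characters
have the same $\ainv$-invariant, and we deduce the main theorem.

\subsection{Truncated induction}

The following definitions are Lusztig's, see \cite[Chapters 20 and 22]{Lu} or
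\cite[Section 3]{LM}. For $\chi\in\Irr(W_J)$, the invariant $\ainv(\chi)$ is
defined by the condition that $q^{-\ainv(\chi)}$ is the lowest power of $q$ in
the Schur element of $\chi$, for the Hecke algebra of $W_J$ with parameters
$q^{\varphi(s)}$. For a direct product the Schur elements multiply, so the
$\ainv$-invariants add.

If $I\subset J$, the truncated induction $\jind_I^J$ is the linear map given on
$\xi\in\Irr(W_I)$ by
\[
  \jind_I^J(\xi)=
  \sum_{\substack{\chi\in\Irr(W_J)\\ \ainv(\chi)=\ainv(\xi)}}
  \langle\Ind_{W_I}^{W_J}\xi,\chi\rangle\,\chi .
\]
The only constructible character of $W_\emptyset$ is the trivial one. For
$J\neq\emptyset$, the constructible characters of $W_J$ are the
$\jind_I^J(\rho)$ and the $\varepsilon\,\jind_I^J(\rho)$, where $I\subsetneq J$
and $\rho$ is a constructible character of $W_I$.

\subsection{Bipartitions and symbols}

The irreducible characters $\chi_\lambda$ of the symmetric group
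$\mathfrak{S}_m$ are indexed by the partitions of $m$. The box in row $i$ and
column $j$ of a Young diagram has content $j-i$, and the sum of all
transpositions acts on the representation indexed by $\lambda$ as the sum
$\operatorname{ct}(\lambda)$ of the contents of its boxes
\cite[I.7, Example 7]{Mac}.

For $0\leq m\leq n$, let $B_m$ be the group of signed permutations of
$\{1,\ldots,m\}$, a standard parabolic subgroup of $W$. Its irreducible
characters $\chi_\lambda$ are indexed by the bipartitions
$\lambda=(\lambda^{(1)},\lambda^{(2)})$ of $m$. With $k=|\lambda^{(1)}|$, the
character $\chi_\lambda$ is induced from the representation of
$B_k\times B_{m-k}$ on which $\mathfrak{S}_k\times\mathfrak{S}_{m-k}$ acts with
character $\chi_{\lambda^{(1)}}\boxtimes\chi_{\lambda^{(2)}}$, and on which
$t_i$ acts by $1$ for $i\leq k$ and by $-1$ for $i>k$. The Euler element of
$B_m$ is $b\sum_i t_i+a\sum_{i<j}(i,j)(1+t_it_j)$. Evaluating it on the inducing
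subspace, where $1+t_it_j$ is $0$ if $i\leq k<j$ and $2$ otherwise, gives
\begin{equation}\label{eq:omega}
  \omega(\chi_\lambda)=b\bigl(|\lambda^{(1)}|-|\lambda^{(2)}|\bigr)
  +2a\bigl(\operatorname{ct}(\lambda^{(1)})+\operatorname{ct}(\lambda^{(2)})\bigr).
\end{equation}
For $\mathfrak{S}_m$ as for $B_m$, the constituents of the restriction of
$\chi_\lambda$ to $\mathfrak{S}_{m-1}$, respectively $B_{m-1}$, are the
$\chi_{\lambda'}$ with $\lambda'$ obtained by removing one box from $\lambda$
\cite[Proposition 5.1.8]{GJ}.

Given a bipartition $\lambda$ of $m\leq n$, let $Z(\lambda)$ be the multiset of
entries of its symbol, that is, the multiset formed by the integers
\[
  a(\lambda^{(1)}_i-i+n)+b\quad(1\leq i\leq n+\lfloor b/a\rfloor)
  \qquad\text{and}\qquad
  a(\lambda^{(2)}_i-i+n)\quad(1\leq i\leq n).
\]
By \cite[Proposition 22.14]{Lu} (see also \cite[Section 1.3]{GJ}), we have
\begin{equation}\label{eq:a}
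  \ainv(\chi_\lambda)=f\bigl(Z(\lambda)\bigr)-f\bigl(Z(\emptyset,\emptyset)\bigr),
  \quad\text{where}\quad
  f(\{z_1,\ldots,z_N\})=\sum_{i<j}\min(z_i,z_j).
\end{equation}
All that we retain from this formula is that $\ainv(\chi_\lambda)$ only depends
on $Z(\lambda)$.

\subsection{Linked characters and the $\ainv$-invariant}

Each irreducible factor of a standard parabolic subgroup of $W$ is either one of
the groups $B_m$, or a symmetric group generated by consecutive $s_i$. We treat
these two cases first.

\begin{lem}\label{lem:AB}
\leavevmode
\begin{enumerate}
\item[(a)] If two irreducible characters $\chi_\lambda$ and $\chi_\mu$ of a group
  $\mathfrak{S}_m$ generated by consecutive $s_i$ are linked, then $\lambda=\mu$.
\item[(b)] If two irreducible characters $\chi_\lambda$ and $\chi_\mu$ of $B_m$
  are linked, then $Z(\lambda)=Z(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $m$, the case of the trivial group being clear. In both
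cases, Proposition~\ref{prop:three}(d) and the branching rule provide $\lambda'$
and $\mu'$, obtained by removing one box from $\lambda$ and from $\mu$, such that
$\chi_{\lambda'}$ and $\chi_{\mu'}$ are linked. Applying
Proposition~\ref{prop:three}(b) to both linked pairs, we get
\begin{equation}\label{eq:diff}
  \omega(\chi_\lambda)-\omega(\chi_{\lambda'})
  =\omega(\chi_\mu)-\omega(\chi_{\mu'}).
\end{equation}

(a) Here $\omega(\chi_\lambda)=a\operatorname{ct}(\lambda)$ with $a\neq0$, so the
two removed boxes have the same content by \eqref{eq:diff}. By induction
$\lambda'=\mu'$. A partition has at most one addable box of a given content,
hence $\lambda=\mu$.

(b) Suppose that the box removed from $\lambda$ is in row $i$ and column $j$. Put
$\kappa=a(j-i)+b$ if it belongs to $\lambda^{(1)}$, and $\kappa=a(j-i)$ if it
belongs to $\lambda^{(2)}$. By \eqref{eq:omega}, the left-hand side of
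\eqref{eq:diff} is $2\kappa-b$. The box removed from $\mu$ therefore gives the
same value of $\kappa$. Now $Z(\lambda)$ is obtained from $Z(\lambda')$ by
replacing one entry equal to $\kappa+a(n-1)$ with $\kappa+an$, and $Z(\mu)$ is
obtained from $Z(\mu')$ in the same way. Since $Z(\lambda')=Z(\mu')$ by
induction, we conclude that $Z(\lambda)=Z(\mu)$.
\end{proof}

\begin{prop}\label{prop:a}
For every $J\subset S$, all the irreducible constituents of a spectral character
of $W_J$ have the same $\ainv$-invariant.
\end{prop}

\begin{proof}
Let $\chi$ and $\psi$ be two such constituents. Decompose
$W_J=W_{J_1}\times\cdots\times W_{J_k}$ into irreducible factors, and write
$\chi=\chi_1\boxtimes\cdots\boxtimes\chi_k$ and
$\psi=\psi_1\boxtimes\cdots\boxtimes\psi_k$. The restrictions of $\chi$ and
$\psi$ to $W_{J_i}$ are multiples of $\chi_i$ and $\psi_i$, so $\chi_i$ and
$\psi_i$ are linked by Proposition~\ref{prop:three}(d). Lemma~\ref{lem:AB} and
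\eqref{eq:a} give $\ainv(\chi_i)=\ainv(\psi_i)$, and it remains to sum over $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:CM}, it is enough to show that, for every $J\subset S$, each
constructible character of $W_J$ is a sum of spectral characters. For
$J=\emptyset$ we have $D_\emptyset=0$, and the trivial character is
$\gamma_{\emptyset,T}$. By induction on $|J|$, it then suffices to check that
sums of spectral characters are preserved by Lusztig's two operations. For the
multiplication by $\varepsilon$, this is Proposition~\ref{prop:three}(a).

For the truncated induction, let $I\subsetneq J$. By linearity we need only
consider one spectral character $\gamma$ of $W_I$. By Proposition~\ref{prop:a},
its constituents have a common $\ainv$-invariant $\ainv_0$. So
$\jind_I^J(\gamma)$ is obtained from $\Ind_{W_I}^{W_J}\gamma$ by discarding the
irreducible constituents whose $\ainv$-invariant is not $\ainv_0$. By
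Proposition~\ref{prop:three}(c), we can write
\[
  \Ind_{W_I}^{W_J}\gamma=\gamma_1+\cdots+\gamma_h
\]
with $\gamma_1,\ldots,\gamma_h$ spectral characters of $W_J$. By
Proposition~\ref{prop:a} again, each $\gamma_i$ is either entirely kept or
entirely discarded. Hence $\jind_I^J(\gamma)$ is a sum of spectral characters,
and the theorem is proved.\qed

\begin{rem}
The type of $W$ has only been used in Proposition~\ref{prop:a}. The conclusion of
Theorem~\ref{thm:main} thus holds for every finite Coxeter group and every weight
function for which that proposition is true. As in \cite{JL}, the argument does
not show that a constructible character is a single Calogero--Moser cellular
character, which is what the conjectures of Lusztig and of Bonnaf\'e--Rouquier
predict.
\end{rem}

\end{document}
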